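\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}

\newcommand{\oi}[2]{\mathopen]#1,#2\mathclose[}
\newcommand{\fam}[2]{#1\langle #2\rangle}

\begin{document}

\title[Uniform local definable cell decomposition]{A short proof of uniform local definable cell decomposition for almost o-minimal structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fujita proved that, in an almost o-minimal expansion of an ordered group, a definable family of subsets of a bounded box can be decomposed into cells uniformly in the parameter, even when the parameter ranges over an unbounded set.
We give a short proof which quotes only textbook facts on o-minimal structures.
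The main step bounds the sizes of finite fibers $X_b$, $b \in M^m$, by examining the single bounded set $\bigcup_b (X_b)^{m+1}$.
The proof uses neither multi-cells nor the group operation, and it establishes the theorem for every almost o-minimal structure.
\end{abstract}

\subjclass[2020]{Primary 03C64}

\keywords{almost o-minimal structure, uniform finiteness, cell decomposition}

\maketitle

\section{Introduction}\label{sec:intro}
Uniform finiteness and cell decomposition are two basic theorems on o-minimal structures \cite{vdD,KPS}.
It is natural to ask how much of them survives when o-minimality is imposed only locally, as in the work of Toffalori and Vozoris \cite{TV}.
Fujita studied this question in \cite{Fuji} for the following class, which contains all locally o-minimal expansions of $(\mathbb R,<)$.

\begin{definition}
Let $\mathcal M=(M,<,\ldots)$ expand a dense linear order without endpoints.
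We call $\mathcal M$ \textit{almost o-minimal} when each bounded definable subset of $M$ is the union of finitely many points and open intervals.
\end{definition}

We need cells only inside bounded boxes, so we recall them in that setting.

\begin{definition}[Definable cell decomposition]
The one-point space $M^0$ is a \textit{cell} of the empty \textit{type}.
Let $C$ be a cell of type $\tau$, and let $f,g:C \rightarrow M$ be definable and continuous.
The graph of $f$ is a cell of type $(\tau,0)$.
If $f<g$, the band $\{(x,y) \in C \times M\;|\; f(x)<y<g(x)\}$ is a cell of type $(\tau,1)$.

Let $I$ be a bounded open interval.
A \textit{definable cell decomposition} of $I^n$ is a finite partition of $I^n$ into cells whose projections to the first $n-1$ coordinates form a definable cell decomposition of $I^{n-1}$.
The last condition is omitted when $n=0$.
\end{definition}

The purpose of this paper is to give a short proof of the following theorem.

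\begin{theorem}[Uniform local definable cell decomposition]\label{thm:main}
Let $\mathcal M=(M,<,\ldots)$ be almost o-minimal, let $I$ be a bounded open interval and put $B=I^n$.
Given finitely many definable sets $A_\lambda \subseteq M^{m+n}$, $\lambda \in \Lambda$, we can partition $M^m \times B$ into definable sets $X_1,\ldots,X_k$ with the following properties:
\begin{enumerate}
\item[(1)] Each $X_i$ is contained in or disjoint from each $A_\lambda$.
\item[(2)] For every $b \in M^m$, the nonempty sets among the fibers $(X_1)_b,\ldots,(X_k)_b$ form a definable cell decomposition of $B$.
\item[(3)] For each $i$, all the nonempty fibers $(X_i)_b$ have the same type.
\end{enumerate}
\end{theorem}

Fujita's theorem \cite[Theorem 1.7]{Fuji} is the case in which $\mathcal M$ expands an ordered group and $I=\oi{-R}{R}$.
Its difficulty lies in bounding the sizes of the fibers of a definable set $X \subseteq M^m \times I$ whose fibers are all finite.
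O-minimality gives a bound over each bounded box of parameters, but this bound might grow with the box.
The usual compactness argument is unavailable, because almost o-minimality can fail in elementary extensions \cite[Proposition 4.14]{Fuji}.

Fujita obtains the bound by partitioning an arbitrary definable set into finitely many \textit{multi-cells}, which may have infinitely many components, and choosing a point in each component.
This requires an auxiliary o-minimal structure on all of $M$, a theory of semi-definably connected components, and the dimension theory for locally o-minimal structures developed in \cite{Fuji3,Fuji4}.
His earlier proof over the reals \cite{Fuji2} also goes through multi-cells, and we know of no other proof.
The recent uniformity theorem of Farris and Hieronymi for d-minimal expansions of the real field \cite{FH} is likewise obtained from a global decomposition.

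We project the parameters away instead of decomposing their space.
The set
\[
W=\bigcup_{b \in M^m}(X_b)^{m+1} \subseteq I^{m+1}
\]
is bounded and definable, so o-minimality applies to it.
The part of $W$ which comes from a bounded box of parameters has dimension at most $m$.
If the fibers $X_b$ were arbitrarily large, $W$ would contain arbitrarily large grids, and this would force one of these parts to have dimension $m+1$.

The use of $W$ is the new step.
The other ingredients have precedents, although we prove them here.
The argument with minima in Lemma \ref{lem:chain} and the pattern of the induction in Lemma \ref{lem:grid} appear in Fujita's proof of the definable Baire property \cite[Theorem 4.3, Lemma 4.2]{Fuji3}.
That large grids force full dimension in an o-minimal structure is folklore.
The passage from uniform finiteness to cells is the classical construction, which is also used in \cite{Fuji}.
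We ask for continuity only on each fiber, so o-minimal dimension suffices for that step too.
Our method does not reprove the partition into multi-cells.

Section \ref{sec:bounded} states all the facts which we quote.
Section \ref{sec:families} proves the bound on finite fibers and then Theorem \ref{thm:main}.

We close the introduction with our conventions.
From now on, $\mathcal M$ is an almost o-minimal structure and $I=\oi{u}{v}$ is a bounded open interval.
Definable sets may involve parameters, and open intervals are nonempty.
A subset of $M^n$ is \textit{bounded} if it lies in $J^n$ for some bounded open interval $J$.
We write $Y_x=\{y\;|\;(x,y) \in Y\}$ for a fiber, $|S|$ for the cardinality of $S$ and $S^n$ for its $n$-th Cartesian power.
A \textit{definable family} is the family of fibers of a definable set over a definable index set.
Results in \cite{Fuji,Fuji3} are numbered as in the arXiv versions.

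\section{Geometry of bounded definable sets}\label{sec:bounded}
Let $J$ be a bounded open interval, and equip $(J,<)$ with a predicate for every definable subset of every $J^n$.
A set definable in this structure is definable in $\mathcal M$, as we see by restricting quantifiers to $J$.
Hence the structure is o-minimal; see also \cite[Remark 13]{BT}.
Finitely many bounded definable sets always lie in powers of a single $J$, so the o-minimal theory applies to them.

In particular, a nonempty bounded definable set has an o-minimal dimension.
It is the largest $d$ such that some coordinate projection of the set to $M^d$ has nonempty interior, and so it does not depend on $J$.
It is zero exactly when the set is finite.
We put $\dim \emptyset=-\infty$.

\begin{proposition}\label{prop:omin}
Let $Y \subseteq M^{m+n}$ be bounded and definable, and let $\pi$ be the projection to $M^m$.
\begin{enumerate}
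\item[(1)] There is an integer $N$ such that every fiber $Y_x$, $x \in M^m$, with more than $N$ elements is infinite.
\item[(2)] If all the nonempty fibers $Y_x$ have dimension $d$, then $\dim Y=\dim \pi(Y)+d$.
Definable subsets and coordinate projections of $Y$ have dimension at most $\dim Y$.
\item[(3)] If $Y \neq \emptyset$ and $g:Y \rightarrow I^l$ is definable, the set of points at which $g$ is discontinuous has dimension smaller than $\dim Y$.
\end{enumerate}
\end{proposition}
\begin{proof}
These statements hold in every o-minimal structure.
For (1), see \cite[Chapter 3, (2.13) and (3.7)]{vdD}.
For (2), see \cite[Chapter 4, (1.3), (1.5) and (1.6)]{vdD}.
For (3), partition $Y$ into finitely many cells $C$ such that each restriction $g|_C$ is continuous \cite[Chapter 3, (2.11)]{vdD}.
Every point of discontinuity lies in one of the frontiers $\overline{C} \setminus C$, and $\dim (\overline{C} \setminus C)<\dim C$ by \cite[Chapter 4, (1.8)]{vdD}.
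\end{proof}

\section{Geometry of definable families}\label{sec:families}
We now allow the parameters of a family to be unbounded.
Note that a definable subset of $I$ is infinite if and only if it contains an open interval.
In a definable family of such sets, being infinite is therefore a definable condition on the parameter.

\subsection{Increasing families}
We start with chains of finite sets.

\begin{lemma}\label{lem:chain}
Let $\{F_t\}_{t \in T}$ be a definable family of finite subsets of $I$, any two of which are comparable under inclusion.
Then $\bigcup_{t \in T} F_t$ is finite.
\end{lemma}
\begin{proof}
Suppose that the union contains an open interval $U$, and consider the definable set
\[
D=\{\min (F_t \cap U)\;|\; t \in T,\ F_t \cap U \neq \emptyset\} \subseteq U\text{.}
\]
Every point of $U$ is greater than or equal to a point of $D$, and $U$ has no least element.
So $D$ is infinite and contains an open interval.
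Take a point $d=\min(F_t \cap U)$ in this interval.
Infinitely many points $d'=\min(F_s \cap U)$ of $D$ are greater than $d$.
For each of them we have $d \in F_t \setminus F_s$, hence $F_s \subseteq F_t$ and $d' \in F_t$.
This contradicts the finiteness of $F_t$.
\end{proof}

We next consider families $\{\fam{W}{J}\}_J$ indexed by all the bounded open intervals $J$.
Such a family is \textit{definable} if it is definable with the two endpoints of $J$ as the index.
It is \textit{increasing} if $J \subseteq J'$ implies $\fam{W}{J} \subseteq \fam{W}{J'}$.

\begin{lemma}\label{lem:grid}
Let $n \geq 1$, and let $W$ be the union of a definable increasing family $\{\fam{W}{J}\}_J$ of subsets of $I^n$.
Suppose that there are arbitrarily large finite sets $S \subseteq I$ with $S^n \subseteq W$.
Then $\dim \fam{W}{J}=n$ for some $J$.
\end{lemma}
\begin{proof}
We use induction on $n$.
For $n=1$, the assertion is that $W$ is finite if all the $\fam{W}{J}$ are finite.
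In that case, Lemma \ref{lem:chain} shows that $F_p=\bigcup_{q>p}\fam{W}{\,\oi{p}{q}\,}$ is finite for every $p \in M$.
We have $F_p \supseteq F_{p'}$ for $p \leq p'$, so the same lemma shows that $W=\bigcup_p F_p$ is finite.

Let $n>1$.
For a definable set $Y \subseteq I^n$, put
\[
Y^*=\{x \in I^{n-1}\;|\; Y_x \text{ is infinite}\}\text{.}
\]
The family $\{\fam{W}{J}^*\}_J$ is definable and increasing.
Its union is $W^*$, by the case $n=1$ applied to $\{\fam{W}{J}_x\}_J$ for each $x \in I^{n-1}$.

Since $W$ is bounded and definable, Proposition \ref{prop:omin}(1) gives an integer $N$ such that $|W_x|>N$ implies $x \in W^*$.
If $S^n \subseteq W$ and $|S|>N$, then $S \subseteq W_x$ for all $x \in S^{n-1}$, and so $S^{n-1} \subseteq W^*$.
The induction hypothesis now gives an interval $J$ with $\dim \fam{W}{J}^*=n-1$.
The fibers of $\fam{W}{J}$ over $\fam{W}{J}^*$ have dimension one.
Hence $\dim \fam{W}{J}=n$ by Proposition \ref{prop:omin}(2).
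\end{proof}

\subsection{Uniformity theorem}
The following theorem replaces the whole theory of multi-cells in the proof of Theorem \ref{thm:main}.

\begin{theorem}[Uniformity theorem]\label{thm:uniform}
Let $X \subseteq M^m \times I$ be a definable set such that $X_b$ is finite for every $b \in M^m$.
Then there is an integer $K$ with $|X_b| \leq K$ for every $b \in M^m$.
\end{theorem}
\begin{proof}
The sets
\[
\fam{W}{J}=\bigcup_{b \in J^m}(X_b)^{m+1}
\]
form a definable increasing family of subsets of $I^{m+1}$.
Each $\fam{W}{J}$ is a coordinate projection of the bounded definable set
\[
\{(b,y_0,\ldots,y_m) \in J^m \times I^{m+1}\;|\; y_0,\ldots,y_m \in X_b\}\text{,}
\]
which has finite fibers over $J^m$.
Therefore $\dim \fam{W}{J} \leq m$ for all $J$ by Proposition \ref{prop:omin}(2).
On the other hand, the union of the family contains $(X_b)^{m+1}$ for every $b \in M^m$.
By Lemma \ref{lem:grid} with $n=m+1$, the sets $X_b$ cannot be arbitrarily large.
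\end{proof}

\subsection{Uniform local definable cell decomposition}
It remains to build the cells.
We first arrange continuity on fibers.

\begin{lemma}\label{lem:cont}
Let $P \subseteq M^m \times I^n$ and $f:P \rightarrow I^l$ be definable.
Then $P$ has a finite partition into definable sets $Q$ such that the map $f(b,\cdot):Q_b \rightarrow I^l$ is continuous for every $b \in M^m$.
\end{lemma}
\begin{proof}
Put $P^{(0)}=P$.
Let $P^{(j+1)}$ be the definable set of all $(b,x) \in P^{(j)}$ such that the restriction of $f(b,\cdot)$ to $(P^{(j)})_b$ is discontinuous at $x$.
For each fixed $b$, the set $(P^{(j)})_b$ is bounded.
If it is nonempty, Proposition \ref{prop:omin}(3) gives $\dim (P^{(j+1)})_b<\dim (P^{(j)})_b$.
Hence $P^{(n+1)}=\emptyset$, and the sets $P^{(j)} \setminus P^{(j+1)}$, $0 \leq j \leq n$, form the required partition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
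We use induction on $n$.
For $n=0$, take the atoms of the boolean algebra of subsets of $M^m$ generated by the $A_\lambda$.

Let $n>0$ and put $P=M^m \times I^{n-1}$.
For $z \in P$, let $E_z$ be the set of points of $I$ which lie in the boundary of $(A_\lambda)_z$ for some $\lambda$.
The sets $E_z$ form a definable family, and they are finite by almost o-minimality.
Their sizes are bounded by Theorem \ref{thm:uniform}, applied with the parameter space $M^{m+n-1}$.
Write $l=|E_z|$ and list the elements of $E_z \cup \{u,v\}$ as
\[
u=f_0(z)<f_1(z)<\cdots<f_l(z)<f_{l+1}(z)=v\text{.}
\]
They cut $I$ into $l$ points and $l+1$ open intervals.
None of these intervals contains a boundary point of any $(A_\lambda)_z$, so each of the $2l+1$ pieces is contained in or disjoint from each $(A_\lambda)_z$.

The \textit{pattern} of $z$ consists of the number $l$ and the record of which pieces, counted from the left, lie in which $(A_\lambda)_z$.
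Since $l$ is bounded, only finitely many patterns occur.
The points with a given pattern form a definable set, on which $(f_1,\ldots,f_l)$ is a definable map to $I^l$.
Apply Lemma \ref{lem:cont} to each of these maps.
We get a finite partition of $P$ into definable sets $Q$ such that the pattern is constant on $Q$ and every $f_j(b,\cdot)$ is continuous on $Q_b$ for all $b \in M^m$.

Apply the induction hypothesis to the sets $Q$.
It gives a finite partition of $P$ into definable sets $Z$ which satisfies (2) and (3) for the box $I^{n-1}$, and in which each $Z$ lies in a single $Q$.
Partition each $Z \times I$ into the graphs and bands
\begin{align*}
&\{(z,y) \in Z \times I\;|\; y=f_j(z)\} && (1 \leq j \leq l)\text{,}\\
&\{(z,y) \in Z \times I\;|\; f_j(z)<y<f_{j+1}(z)\} && (0 \leq j \leq l)\text{,}
\end{align*}
and let $X_1,\ldots,X_k$ be all the sets so obtained.

Condition (1) holds because the pattern is constant on each $Z$.
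Fix $b \in M^m$ and one of the sets $Z$.
If $Z_b$ is empty, so are the fibers at $b$ of the graphs and bands over $Z$.
Otherwise, $Z_b$ is a cell whose type $\tau$ depends only on $Z$, and the functions $f_j(b,\cdot)$ are continuous on it.
The fibers at $b$ of the graphs and the bands are then cells of types $(\tau,0)$ and $(\tau,1)$, respectively, which proves (3).
These cells partition $Z_b \times I$, and each of them projects onto $Z_b$.
Since the nonempty sets $Z_b$ form a definable cell decomposition of $I^{n-1}$, condition (2) follows.
\end{proof}

\end{document}
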